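\documentclass[a4paper,11pt]{article}
\usepackage[hmargin=3.125cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[tiny]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{One graph suffices for the hardness of\\ shortest hop-bounded paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Bellman--Ford algorithm finds a shortest $s$-$t$ path with at most $h$ edges in an $m$-edge graph in $O(hm)$ time. Kociumaka and Polak proved that a polynomial improvement, even for undirected graphs with nonnegative weights, would carry over to APSP if $h=O(\sqrt m)$, and to Min-Plus Convolution for larger $h$.

We give a simpler proof of both results, for the full range of parameters. Put the nodes on a line and charge every edge for the nodes it jumps over. A cheap enough path must then move in one direction and spend all of its hops. After that, both theorems follow by writing the input on the edges of one fixed graph and counting the edges of a path.

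The APSP and Min-Plus Convolution Hypotheses have recently been refuted. Our proof makes no use of this: it is a direct reduction, with explicit exponents.
\end{abstract}

\section{Introduction}

After $h$ rounds, the Bellman--Ford algorithm~\cite{Ford56,Bellman58} knows the length of a shortest $s$-$t$ path among those with at most $h$ edges, or \emph{hops}. This takes $O(hm)$ time in a graph with $n$ nodes and $m$ edges. Without a bound on the hops, near-linear time suffices even when the integer weights can be negative~\cite{BNW22}. Kociumaka and Polak~\cite{KP23} explained the difference by reducing All-Pairs Shortest Paths (APSP) and Min-Plus Convolution to the hop-bounded problem.

They treat the two source problems separately. Each gets its own graph, its own choice of weight offsets, and its own argument that unintended paths do no harm. The reduction from convolution also passes through an auxiliary problem, which needs a hardness lemma of its own, and requires the input sequences to be made monotone.

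\begin{center}
\it Is there one short argument behind both lower bounds?
\end{center}

We show that there is. A single reweighting rule excludes all unintended paths, whatever the graph. With that rule in hand, one graph serves for both problems, and neither the auxiliary problem nor monotonicity is needed.

\subsection{Our results}

An instance of our problem consists of an undirected graph with nonnegative integer edge weights, nodes $s$ and $t$, and an integer $h$. The output is the minimum length of an $s$-$t$ path with at most $h$ edges. We call an algorithm \emph{$\varepsilon$-fast} if it runs in $O(h^{1-\varepsilon}m)$ time or in $O(hm^{1-\varepsilon})$ time. Decreasing $\varepsilon$ preserves this property, so we only consider $\varepsilon\in(0,1]$.

We prove the two theorems of~\cite{KP23} in the following quantitative form. The source problems, for inputs of dimension $N$, are defined in Sections~\ref{sec:apsp} and~\ref{sec:conv}.

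\begin{theorem}\label{thm:apsp}
Let $\eta\in(0,1/2]$. An $\varepsilon$-fast algorithm for instances with $n=\Theta(\sqrt m)$ and $h=\Theta(m^\eta)$ gives an $O(N^{3-2\eta\varepsilon})$ time algorithm for Negative Triangle. Hence, the APSP Hypothesis rules out such an algorithm for every $\varepsilon>0$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $\eta\in[1/2,1]$. An $\varepsilon$-fast algorithm for instances with $n=\Theta(m^\eta)$ and $h=\Theta(m^\eta)$ gives an $O(N^{2-\eta\varepsilon})$ time algorithm for Max-Plus Convolution Upper Bound. Hence, the Min-Plus Convolution Hypothesis rules out such an algorithm for every $\varepsilon>0$.
\end{theorem}

As in~\cite{KP23}, padding the final instances with $\lceil m^\nu\rceil$ isolated nodes, which takes $O(m)$ time and changes no answer, covers all lower densities.

\begin{corollary}
Both theorems remain true when the condition on $n$ is replaced with $n=\Theta(m^\nu)$, for any fixed $\nu$ with $\max(1/2,\eta)\leqslant\nu\leqslant1$.
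\end{corollary}

Table~\ref{tab:compare} compares the two proofs. The only outside facts we use are the two standard reductions to the decision problems named in the theorems, which are also the starting points of~\cite{KP23}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Proof in \cite{KP23} & This proof\\
\midrule
Graph constructions & two & one\\
Weight offsets & tuned for each graph & one rule for all graphs\\
Excluding unintended paths & one argument per graph & once (Lemma~\ref{lem:skip})\\
Auxiliary convolution problem and its hardness & needed & not needed\\
Making the sequences monotone & needed & not needed\\
\bottomrule
\end{tabular}
\caption{Ingredients of the original proof and of the present one.}\label{tab:compare}
\end{table}

\subsection{Hardness assumptions}

The APSP Hypothesis says that, for every $\delta>0$, all distances in an $N$-node weighted graph cannot be computed in $O(N^{3-\delta})$ time. The Min-Plus Convolution Hypothesis~\cite{KPS17,CMWW19} says that, for every $\delta>0$, the values $\min_{i+j=k}(a[i]+b[j])$ for two length-$N$ sequences cannot be computed in $O(N^{2-\delta})$ time.

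Alman and Vassilevska Williams~\cite{AV26} recently refuted both hypotheses; in particular, they solve APSP in $O(N^{2.9995})$ time. The last sentence of each theorem is therefore now vacuously true, and the content lies in the reductions. This is why we state the exponents. For example, a near-linear time algorithm for $n,h=\Theta(\sqrt m)$ would solve Negative Triangle in $N^{2+o(1)}$ time, far below the bound of~\cite{AV26}. Nothing from~\cite{AV26} is used in our proofs.

We work on a word RAM with $O(\log N)$-bit words and polynomially bounded integer inputs. Our reductions are deterministic; a randomized algorithm can be plugged in at the usual cost of $O(\log N)$ repetitions. If the input numbers are at most $W$ in absolute value, we produce weights in $O(nW)$. For $\eta<1/2$, this exceeds the $O(hW)$ of~\cite{KP23}, but it is still polynomial, as the theorems require.

\subsection{Related work}

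The closest work is~\cite{KP23}, and to our knowledge it contains the only earlier proof of the two theorems. We take from it the idea of encoding an index by the distance travelled along a zero-weight path, and the idea of cutting the input into blocks to control $h$. With the edges used in Section~\ref{sec:apsp}, our graph is essentially their graph for Negative Triangle. With those of Section~\ref{sec:conv}, it is a rearrangement of their graph for convolution, with two zero-weight paths instead of three. Earlier, Backurs and Tzamos~\cite{BT17} reduced Minimum Triangle to the Viterbi Path problem over a unary alphabet, which asks for a shortest directed walk with a prescribed number of steps.

\paragraph{Reweighting.}
Lemma~\ref{lem:skip} merges two known tricks. Reweighting along a topological order turns shortest paths in an acyclic graph into shortest paths in an undirected graph; see Hoppenworth, Xu, and Xu~\cite[Lemma~4.6]{HXX24}. Subtracting a large constant from all weights turns ``exactly $h$ hops'' into ``at most $h$ hops''; see Vassilevska Williams, Xi, Xu, and Zwick~\cite[Section~1]{VXXZ24}, who also note that potentials restore nonnegativity in acyclic graphs. Our observation is that one penalty term does both jobs at once, and that it replaces all the problem-specific reasoning about weights in~\cite{KP23}.

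\section{Common construction}\label{sec:common}

\paragraph{Paying for skipped nodes.}
The following lemma lets us design directed graphs and prescribe the number of hops exactly.

\begin{lemma}\label{lem:skip}
Let $D$ be a directed graph on nodes $1,\ldots,n$, in which every edge $u\to v$ has $u<v$ and weight $w(u,v)\geqslant0$. Let $h,K\geqslant0$ be integers. Form an undirected graph $G$ by forgetting the directions and using the nonnegative weights
\[
  w'(u,v)=w(u,v)+K\cdot(v-u-1).
\]
Then $D$ has a path from $1$ to $n$ with exactly $h$ edges and length less than $K$ if and only if $G$ has a path from $1$ to $n$ with at most $h$ edges and length less than $K(n-h)$.
\end{lemma}

\begin{proof}
Take a path $\pi$ from $1$ to $n$ in $G$ with $\ell\leqslant h$ edges, and let $S$ be the sum of $|v-u|$ over its edges $\{u,v\}$. Then $w'(\pi)=w(\pi)+K(S-\ell)$. We have $S\geqslant n-1$, with equality exactly when $\pi$ never steps back, that is, when $\pi$ is a path of $D$. So if $\pi$ is a path of $D$ with exactly $h$ edges, then $w'(\pi)=w(\pi)+K(n-1-h)$, which is less than $K(n-h)$ if and only if $w(\pi)<K$. For every other $\pi$, we have $S-\ell\geqslant n-h$, and thus $w'(\pi)\geqslant K(n-h)$.
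\end{proof}

\paragraph{The graph.}
Write $[N]=\{0,\ldots,N-1\}$. Given an integer $1\leqslant P\leqslant N$ and a set $Z\subseteq[N]$, number the following nodes from left to right (see Figure~\ref{fig:graph}):
\[
  s,\qquad u_0,\ldots,u_{2P},\qquad (x_p)_{p\in Z},\qquad (y_q)_{q\in Z},\qquad v_0,\ldots,v_{2P}=t .
\]
Add the paths $u_0\to\cdots\to u_{2P}$ and $v_0\to\cdots\to v_{2P}$, with all weights $0$. The input will be written on \emph{cross edges} of four kinds: $s\to u_j$, $u_k\to x_p$, $x_p\to y_q$, and $y_q\to v_i$. Every directed $s$-$t$ path uses one cross edge of each kind, and it has $4+(k-j)+(2P-i)$ edges in total. Set $h=2P+4$. Then:
\begin{equation}\label{eq:star}\tag{$\star$}
\parbox{0.84\textwidth}{\itshape The directed $s$-$t$ paths with exactly $h$ edges correspond to the quadruples of cross edges $s\to u_j$, $u_{i+j}\to x_p$, $x_p\to y_q$, $y_q\to v_i$. The length of a path is the total weight of its quadruple.}
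\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,draw,inner sep=1.8pt},>=Latex,font=\footnotesize]
  \node[dot,label=below:{$s$}]      (s)  at (0,0)    {};
  \node[dot,label=below:{$u_0$}]    (u0) at (1,0)    {};
  \node[dot,label=below:{$u_j$}]    (uj) at (2.2,0)  {};
  \node[dot,label=below:{$u_k$}]    (uk) at (4.2,0)  {};
  \node[dot,label=below:{$u_{2P}$}] (ul) at (5.4,0)  {};
  \node[dot,label=below:{$x_p$}]    (x)  at (6.7,0)  {};
  \node[dot,label=below:{$y_q$}]    (y)  at (8.1,0)  {};
  \node[dot,label=below:{$v_0$}]    (v0) at (9.4,0)  {};
  \node[dot,label=below:{$v_i$}]    (vi) at (10.6,0) {};
  \node[dot,label=below:{$t$}]      (t)  at (12.8,0) {};
  \draw[gray] (u0) -- (uj);
  \draw[gray] (uk) -- (ul);
  \draw[gray] (v0) -- (vi);
  \draw[thick,->] (uj) -- node[above] {$k-j$ hops} (uk);
  \draw[thick,->] (vi) -- node[above] {$2P-i$ hops} (t);
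  \draw[thick,->] (s)  to[bend left=55] (uj);
  \draw[thick,->] (uk) to[bend left=55] (x);
  \draw[thick,->] (x)  to[bend left=55] (y);
  \draw[thick,->] (y)  to[bend left=55] (vi);
\end{tikzpicture}
\caption{An $s$-$t$ path, with its four cross edges drawn as arcs. It has $2P+4$ edges exactly when $k=i+j$.}\label{fig:graph}
\end{figure}

\paragraph{Running time.}
Let $R$ be the set of multiples of $P$ in $[N]$. Then $|R|=\Theta(N/P)$, and every element of $[N]$ is the sum of an element of $R$ and an element of $[P]$. Each reduction below builds one graph for every $r\in R$, and asks whether any of them has a path as in~\eqref{eq:star} of length less than a threshold $K$. By Lemma~\ref{lem:skip}, this takes one call to an $\varepsilon$-fast algorithm per graph, with the same $n$, $m$, and $h$. Since $h=O(m)$, we have $hm^{1-\varepsilon}=O(h^{1-\varepsilon}m)$, so each call takes $O(P^{1-\varepsilon}m)$ time. This also covers the $O(m)$ time needed to build the graph. The total time is
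\begin{equation}\label{eq:time}
  O\big((N/P)\cdot P^{1-\varepsilon}m\big)=O(Nm/P^{\varepsilon}).
\end{equation}
In both reductions, we list the weights of the cross edges. A cross edge is present exactly when it is listed and all indices in its weight belong to $[N]$.

\section{Hardness under APSP Hypothesis}\label{sec:apsp}

\paragraph{Preliminaries.}
The input to Negative Triangle consists of $N\times N$ integer matrices $A,B,C$, and the question is whether $A[z,p]+B[p,q]+C[q,z]<0$ for some $z,p,q\in[N]$. Vassilevska Williams and Williams~\cite{VW18} proved that an $O(N^{3-\delta})$ time algorithm for this problem, for any $\delta>0$, gives an $O(N^{3-\delta'})$ time algorithm for APSP, for some $\delta'>0$.

Let $W$ be the largest absolute value of an entry, and add $W$ to all entries. They are now nonnegative, and we are looking for a sum less than $K=3W$.

\paragraph{Reduction.}
Let $P=\lceil N^{2\eta}\rceil$ and $Z=[N]$. For $r\in R$, use the cross edges
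\begin{align*}
  w(s,u_0)&=0, & w(u_k,x_p)&=A[r+k,p],\\
  w(x_p,y_q)&=B[p,q], & w(y_q,v_i)&=C[q,r+i].
\end{align*}
Here $j=0$, so the path lengths in~\eqref{eq:star} are the sums
\[
  A[r+i,p]+B[p,q]+C[q,r+i].
\]
Each of them is the weight of a triangle. Conversely, every triangle $(z,p,q)$ occurs, because $z=r+i$ for some $r\in R$ and $i\in[P]$. The answer is therefore positive if and only if one of these lengths is less than $K$.

As $P\leqslant N$, each graph has $n=\Theta(N)$ and $m=\Theta(N^2)$. Hence, $n=\Theta(\sqrt m)$ and $h=\Theta(m^\eta)$, and the time~\eqref{eq:time} is $O(N^{3-2\eta\varepsilon})$. Theorem~\ref{thm:apsp} follows.\qed

\section{Hardness under Min-Plus Convolution Hypothesis}\label{sec:conv}

\paragraph{Preliminaries.}
The input to Max-Plus Convolution Upper Bound consists of integer sequences $a,b,c$ indexed by $[N]$. The task is to detect a \emph{violation}, that is, indices $\alpha,\beta$ with $\alpha+\beta<N$ and $a[\alpha]+b[\beta]>c[\alpha+\beta]$. Cygan, Mucha, W\k{e}grzycki, and W\l{}odarczyk~\cite[Theorem~5.5]{CMWW19} proved that an $O(N^{2-\delta})$ time algorithm for this problem, for any $\delta>0$, gives an $O(N^{2-\delta'})$ time algorithm for Min-Plus Convolution, for some $\delta'>0$.

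Let $W$ be the largest absolute value of an entry. Negate $a$ and $b$, and then add $W$ to all entries of the three sequences. They are now nonnegative, and a violation is a pair with $a[\alpha]+b[\beta]+c[\alpha+\beta]<K=3W$.

\paragraph{Reduction.}
Let $P=\lceil N^{\eta}\rceil$ and $Z=R$. For $r\in R$, use the cross edges
\begin{align*}
  w(s,u_j)&=b[r+j], & w(u_k,x_p)&=c[p+r+k],\\
  w(x_p,y_p)&=0, & w(y_q,v_i)&=a[q+i].
\end{align*}
Here $q=p$, so the path lengths in~\eqref{eq:star} are the sums
\[
  a[p+i]+b[r+j]+c[(p+i)+(r+j)].
\]
Each of them has the form $a[\alpha]+b[\beta]+c[\alpha+\beta]$. Conversely, every pair with $\alpha+\beta<N$ occurs, because $\alpha=p+i$ and $\beta=r+j$ for some $p,r\in R$ and $i,j\in[P]$, and then $i+j\leqslant2P$. A violation therefore exists if and only if one of these lengths is less than $K$.

Each graph has $O(P|R|)=O(N)$ edges, and every entry of $a$ is written on an edge, so $m=\Theta(N)$ and $h=\Theta(m^\eta)$. As $\eta\geqslant1/2$, we also get $n=\Theta(P+N/P)=\Theta(m^\eta)$. The time~\eqref{eq:time} is $O(N^{2-\eta\varepsilon})$. Theorem~\ref{thm:conv} follows.\qed

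\end{document}
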